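\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\scb}{\mathscr{B}}
\newcommand{\scx}{\mathscr{X}}

\title{A Short Proof of Macdonald's Formula on Affine Buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sca$ be the algebra of vertex set averaging operators of a locally
finite regular affine building. Parkinson described the homomorphisms
$\sca\to\bc$ in two ways, by the Macdonald spherical functions and by an
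integral over the boundary, and he used the Plancherel theorem to show that
the descriptions agree.

We give a short direct proof. The spherical mean of a plane wave is a sum of
exponentials in the radius, and it satisfies a three term relation at each
wall of the dominant cone. These relations determine the coefficients. The
isomorphism $\sca\cong\bc[P]^{W_0}$ comes out as a corollary, and one argument
covers all root systems and all parameters.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\scx$ be a locally finite regular affine building of irreducible type,
with Weyl group $W_0$ and coweight lattice $P$. For a dominant coweight $\la$,
the operator $A_\la$ averages a function over the sphere $V_\la(x)$ of radius
$\la$ about a good vertex $x$. These operators span an algebra $\sca$. The
main theorem of Parkinson's paper \cite[Theorem~6.2]{P2}, taken with
\cite[Proposition~2.1, Theorem~3.22 and Corollary~3.23]{P2}, says that the
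algebra homomorphisms $\sca\to\bc$ are the maps $h_u$,
$u\in\Hom(P,\bc^\times)$, given by
\[
h_u(A_\la)=P_\la(u)
=\frac1{N_\la}\sum_{z\in V_\la(x)}(ur)^{h(x,z;\om_0)}
=\int_\Omega(ur)^{h(x,y;\om)}\,d\nu_x(\om).
\]
Here $P_\la$ is the \textit{Macdonald spherical function}, $\om_0$ is any
point of the \textit{boundary} $\Omega$, and $y$ is any vertex of $V_\la(x)$.
The rest of the notation is explained in Section~\ref{sec:not}.

In this paper we prove all of this from textbook facts about buildings and
root systems (Theorem~\ref{thm:sum}, Corollary~\ref{cor:hom} and
Theorem~\ref{thm:main}). We assume neither thickness nor a group action. The
$\ell^2$-theory of \cite{P2} is not used, and we do not reprove it.

The idea comes from trees. There a spherical function is a combination of two
exponentials in the radius, and one condition at the origin fixes the ratio of
the coefficients. We show that the same method works in every rank. Write
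$\varphi(\la)$ for the sum over $V_\la(x)$ displayed above, divided by
$N_\la$. It is a matrix coefficient of a commuting family of triangular
matrices of size $|W_0|$, whose diagonals are easy to read off
(Lemma~\ref{lem:tri}). So for generic $u$,
\[
\varphi(\la)=\sum_{w\in W_0}\kappa_w\,r^{-\la}u^{w\la},
\]
and this makes sense for all $\la\in P$. Deleting one letter from one reduced
word (Lemma~\ref{lem:wall}) shows that
\[
q_\beta'\,\varphi(\mu+\beta^\vee)=(q_\beta'-1)\,\varphi(\mu)+\varphi(\mu-\beta^\vee)
\]
whenever $\mu$ lies on the wall of a simple root $\beta$. This determines each
ratio $\kappa_{ws_\beta}/\kappa_w$, and Macdonald's formula follows. The
boundary integral is then evaluated by bounded convergence.

Let us compare this with earlier proofs. For groups of $p$-adic type the
formula is due to Macdonald \cite{M1}. Casselman's proof \cite{Cas} (see also
\cite{HKP}) uses intertwining operators and the Gindikin--Karpelevich formula.
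Buildings of type $\tilde A_n$ were treated without groups in \cite{CM,Car}.
In the general case Parkinson first obtains $\sca\cong\bc[P]^{W_0}$ from the
structure theory of affine Hecke algebras \cite{P1}. He then proves a uniform
estimate for intersections of sectors, and compares the two formulae using the
Plancherel measure, with a separate argument for an exceptional case
\cite{P2}. Mantero and Zappa \cite{MZ} give a long geometric proof by
difference equations.

The shortest route to the formula for $\varphi$ that we know in the literature
combines a count of folded galleries \cite{Sch,PR} with the Hecke algebra form
of Macdonald's formula \cite{NR}, \cite[\S5.2]{PS}. It needs the Bernstein
presentation, and an identity expanding the Hecke symmetriser in terms of
intertwiners or of the Weyl group. The proof in \cite{BGR} combines such an
identity with a recursion obtained from trees in the building. We need no
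intertwiners, no symmetriser identity and no Bernstein basis. Nor do we prove
beforehand that $\sca$ is commutative or that $\varphi$ is $W_0$-invariant
in~$u$, since both facts follow from the formula.

Several ingredients are borrowed. The operators $Y_\la$ below are Bernstein's,
and Lemma~\ref{lem:wall} is a single instance of the Bernstein--Lusztig
relation \cite{L}, proved here directly. Pointed chambers and folded walks are
used as in \cite{GL,Sch}. The expansion in exponentials is the counterpart of
Casselman's use of the Jacquet module. Finding the coefficients of plane waves
from conditions at the walls is the Bethe ansatz, whose connection with the
functions $P_\la$ is known from work of van Diejen and Emsiz \cite{vD,vDE}.
Our contribution is to verify the two hypotheses of that ansatz directly for
the spherical mean in a building, and to observe that nothing more is needed.

\section{Notation and Definitions}\label{sec:not}

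\subsection{Root Systems and Weyl Groups}
We mostly keep the notation of \cite{P2}. Let $R$ be an irreducible root
system, possibly non-reduced, with base $\alpha_1,\dots,\alpha_n$ and Weyl
group $W_0$. The dual basis $\la_1,\dots,\la_n$ generates the coweight lattice
$P$. We write $P^+$ and $P^{++}$ for the dominant and the strongly dominant
coweights, and put $\theta=\la_1+\dots+\la_n$ and $\la^*=-w_0\la$, where $w_0$
is the longest element of $W_0$. Write $\mu\preceq\la$ if $\la-\mu$ is a sum
of positive coroots. For $\la\in P^+$ let $\Pi_\la$ be the finite set of
$\mu\in P$ with $w\mu\preceq\la$ for all $w\in W_0$.

We work with the reduced root system $R_1=\{\gamma\in R\mid2\gamma\notin R\}$.
It equals $R$ unless $R=BC_n$, in which case $P=\bz^n$ and $R_1$ consists of
the vectors $\pm2e_i$ and $\pm e_i\pm e_j$ ($i\ne j$). The simple roots of
$R_1$ are positive multiples of the $\alpha_i$. If $\beta$ is one of them, then
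the reflection $s_\beta$ permutes $R_1^+\setminus\{\beta\}$.

The \textit{walls} $H_{\gamma;k}=\{\lan\cdot,\gamma\ran=k\}$, with
$\gamma\in R_1^+$ and $k\in\bz$, cut out the Coxeter complex $\Sigma$. A step
across $H_{\gamma;k}$ is \textit{upward} if it increases
$\lan\cdot,\gamma\ran$, and \textit{downward} otherwise. Let $\cs_0$ be the
dominant cone, and let $C_0$ be the chamber on which
$0<\lan\cdot,\gamma\ran<1$ for all $\gamma\in R_1^+$. The reflections in the
walls of $C_0$ are $s_0,\dots,s_n$, with $s_1,\dots,s_n\in W_0$.

Let $\tilde W=P\rtimes W_0$, and write $t_\la$ for translation by $\la$. The
length $\ell(w)$ of $w\in\tilde W$ is the number of walls separating $C_0$
from $wC_0$. There is a \textit{reduced expression} $w=s_{j_1}\cdots s_{j_m}g$
with $m=\ell(w)$ and $\ell(g)=0$, and the corresponding gallery crosses each
separating wall once. For $w=t_\la$ with $\la\in P^+$ these walls are the
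$H_{\gamma;k}$ with $1\le k\le\lan\la,\gamma\ran$, and all are crossed upward.
In particular
\begin{equation}\label{eq:len}
\ell(t_\la)=\sum_{\gamma\in R_1^+}\lan\la,\gamma\ran\qquad(\la\in P^+).
\end{equation}

\subsection{Buildings and Regularity}
Let $\scx$ be a building with Coxeter complex $\Sigma$, in which each panel of
cotype $j$ lies in exactly $q_j+1$ chambers, where $1\le q_j<\infty$. The root
system $R$ is taken to be reduced, except that $R=BC_n$ when $\scx$ has type
$\tilde C_n$ (with $\tilde C_1=\tilde A_1$) and $q_0\ne q_n$. The purpose of
this convention \cite[\S1.7]{P2} is that $q_i=q_j$ whenever $s_i$ and $s_j$
are conjugate in $\tilde W$. So each wall $H$ has a \textit{parameter} $q_H$,
equal to $q_j$ when the reflection $s_H$ is conjugate to $s_j$.

Let $q_\gamma$ and $q_\gamma'$ be the parameters of $H_{\gamma;0}$ and
$H_{\gamma;1}$, and put
\[
a_\gamma=(q_\gamma q_\gamma')^{1/2},\qquad b_\gamma=(q_\gamma/q_\gamma')^{1/2}.
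\]
These numbers depend only on the $W_0$-orbit of $\gamma\in R_1$. Translating
by $P$ shows that the parameter of $H_{\gamma;k}$ depends only on the parity
of $k$, and that $q_\gamma=q_\gamma'$ unless $\lan P,\gamma\ran=2\bz$. The
latter occurs only for $\gamma=\pm2e_i$ in $BC_n$, where
$(q_\gamma,q'_\gamma)=(q_n,q_0)$. In all cases
\begin{equation}\label{eq:prod}
\prod_{k=1}^{\lan\la,\gamma\ran}q_{H_{\gamma;k}}=a_\gamma^{\lan\la,\gamma\ran}
\qquad(\la\in P^+,\ \gamma\in R_1^+).
\end{equation}

A \textit{chart} is a type preserving isomorphism from an apartment onto
$\Sigma$, followed by an element of $\tilde W$. A vertex is \textit{good} if
charts send it into $P$, and $V_P$ is the set of good vertices. For
$\la\in P^+$ we write $y\in V_\la(x)$ if some chart sends $x$ to $0$ and $y$
to $\la$. This is equivalent to $x\in V_{\la^*}(y)$. For $f:V_P\to\bc$, let
$(A_\la f)(x)$ be the mean of $f$ over $V_\la(x)$, and let $\sca$ be the
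linear span of the operators $A_\la$.

A \textit{pointed chamber} is a chamber together with one of its good
vertices, called its \textit{base}. The group $\tilde W$ acts simply
transitively on the pointed chambers of $\Sigma$, and we identify
$p\in\tilde W$ with $pC_0$ based at $p(0)$. For pointed chambers $\xi,\eta$ of
$\scx$ put $\delta(\xi,\eta)=\psi(\xi)^{-1}\psi(\eta)\in\tilde W$, where
$\psi$ is any chart defined on both. This is the usual Weyl distance,
multiplied on each side by an element of length $0$ which records the type of
the base. It therefore has the following standard properties
\cite[Chapter~5]{AB}.
\begin{enumerate}
\item[(W1)] If $\ell(g)=0$, there is exactly one $\eta$ with
$\delta(\xi,\eta)=g$. The relation $\delta(\xi,\eta)\in\{1,s_j\}$ is an
equivalence relation. Each class has $q_j+1$ elements, one for each chamber on
some panel.
\item[(W2)] If $\ell(vw)=\ell(v)+\ell(w)$, then $\delta(\xi,\xi')=vw$ if and
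only if there is an $\eta$ with $\delta(\xi,\eta)=v$ and
$\delta(\eta,\xi')=w$. This $\eta$ is unique.
\item[(W3)] If $\delta(\xi,\eta)=w$ and $\delta(\eta,\eta')=s_j$, then
$\delta(\xi,\eta')\in\{w,ws_j\}$. Also $\delta(\eta,\xi)=w^{-1}$.
\end{enumerate}
By (W1) and (W2), the number $q_w$ of $\eta$ with $\delta(\xi,\eta)=w$ is the
product of the parameters of the walls separating $C_0$ from $wC_0$. Two
pointed chambers have the same base exactly when their distance is in $W_0$.
We put $W_0(q^{\pm1})=\sum_{w\in W_0}q_w^{\pm1}$.

\subsection{The Macdonald Spherical Functions}
For $u\in\Hom(P,\bc^\times)$ write $u^\mu$ for $u(\mu)$, and let
$(wu)^\mu=u^{w\mu}$. We view $\bc[P]$ as the ring of Laurent polynomials in
$u$. Define
\[
r^\mu=\prod_{\gamma\in R_1^+}a_\gamma^{\lan\mu,\gamma\ran/2},\qquad
c_\gamma(\zeta)=\frac{(1-a_\gamma^{-1}\zeta^{-1})(1+b_\gamma^{-1}\zeta^{-1})}{1-\zeta^{-2}},
\qquad c(u)=\prod_{\gamma\in R_1^+}c_\gamma(u^{\gamma^\vee}).
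\]
Then $q_{t_\la}=r^{2\la}$ for $\la\in P^+$ by \eqref{eq:prod}, and
$r^{\beta^\vee}=a_\beta$ for each simple root $\beta$ of $R_1$. The
\textit{Macdonald spherical functions} are
\begin{equation}\label{eq:mac}
P_\la(u)=\frac{r^{-\la}}{W_0(q^{-1})}\sum_{w\in W_0}c(wu)\,u^{w\la}
\qquad(\la\in P^+).
\end{equation}
These are the $r$, $c$ and $P_\la$ of \cite{P2}. Indeed
$c_\gamma(\zeta)=(1-q_\gamma^{-1}\zeta^{-1})/(1-\zeta^{-1})$ when
$q_\gamma=q_\gamma'$, and in type $BC_n$ our factor for $2e_i$ is the product
of the factors attached there to $e_i$ and $2e_i$. The next lemma is classical
\cite{M2}, \cite[\S10]{M3}, and involves only the root system.

\begin{lem}\label{lem:poly}
Each $P_\la$ is a Laurent polynomial with exponents in $\Pi_\la$. The $P_\la$
form a basis of $\bc[P]^{W_0}$, and $P_0=1$.
\end{lem}

\begin{proof}
Let $R_2=\{\alpha\in R\mid\alpha/2\notin R\}$, so that $P$ is the weight
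lattice of $R_2^\vee$. The Weyl denominator
$d=u^\theta\prod_{\alpha\in R_2^+}(1-u^{-\alpha^\vee})$ is anti-invariant and
divides every anti-invariant element of $\bc[P]$ \cite[VI, \S3, No.3]{Bou}.
Since $dc\in\bc[P]$, we have $dP_\la\in\bc[P]$, and so
$P_\la\in\bc[P]^{W_0}$.

Expand $c(wu)$ as a power series in the $u^{-\gamma^\vee}$, $\gamma\in R_1^+$.
The factor $c_\gamma(u^{w\gamma^\vee})$ has constant term $1$ if $w\gamma>0$,
and $(a_\gamma b_\gamma)^{-1}=q_\gamma^{-1}$ if $w\gamma<0$. So $c(wu)$ has
constant term $q_w^{-1}$. As $w\la\preceq\la$, every exponent $\mu$ of $P_\la$
satisfies $\mu\preceq\la$, and hence $\mu\in\Pi_\la$ by invariance. The
coefficient of $u^\la$ is $r^{-\la}W_0(q^{-1})^{-1}\sum_{w\la=\la}q_w^{-1}>0$.
Thus the $P_\la$ are triangular with respect to the basis of orbit sums, with
nonzero diagonal, and $P_0=1$.
\end{proof}

\subsection{The Boundary}
The boundary $\Omega$ is the set of sectors of $\scx$, two sectors being
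identified when they have a common subsector. We use two standard facts
\cite[Lemma~9.7]{Ron}, \cite[pp.~170--171]{Br}.
\begin{enumerate}
\item[(S1)] For $y\in V_P$ and $\om\in\Omega$ there is a unique sector
$\cs^y(\om)$ of class $\om$ based at $y$. Each chamber lies in an apartment
which contains a sector of class $\om$.
\item[(S2)] For $x\in V_P$ and $\om\in\Omega$, the retraction centred at $\om$
followed by a suitable chart is a map $\rho:\scx\to\Sigma$ with $\rho(x)=0$.
Its restriction to any apartment containing a sector of class $\om$ is a
chart, and it maps $\cs^y(\om)$ onto $\rho(y)+\cs_0$ for all $y\in V_P$.
\end{enumerate}
Let $v^y_\nu(\om)$ be the vertex of $\cs^y(\om)$ in $V_\nu(y)$, so that
$\rho(v^y_\nu(\om))=\rho(y)+\nu$. The coweight $h(y,z;\om)$ is defined to be
$\nu-\mu$, where $v^y_\nu(\om)=v^z_\mu(\om)$ is any good vertex common to
$\cs^y(\om)$ and $\cs^z(\om)$. Applying $\rho$ shows that it is well defined,
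and that
\begin{equation}\label{eq:h}
h(y,z;\om)=\rho(z)-\rho(y).
\end{equation}
Finally, $\nu_x$ is the Borel probability measure on $\Omega$ under which each
of the locally constant maps $\om\mapsto v^x_\la(\om)$, $\la\in P^+$, is
uniformly distributed on $V_\la(x)$. This defining property is all that we use
about it.

\section{The Averaging Operators}

For a function $f$ on pointed chambers, let $(B_wf)(\xi)$ be the mean of
$f(\eta)$ over all $\eta$ with $\delta(\xi,\eta)=w$, and write $B_j=B_{s_j}$.
By (W2) and (W1),
\begin{equation}\label{eq:hecke}
B_vB_w=B_{vw}\ \text{ if }\ell(vw)=\ell(v)+\ell(w),\qquad
B_j^{-1}=q_jB_j-(q_j-1).
\end{equation}
So every $B_w$ is invertible, and the $B_w$ span an algebra $\scb$. By
\eqref{eq:len}, the operators $Y_\la=B_{t_\la}$ satisfy
$Y_\la Y_\mu=Y_{\la+\mu}$ for $\la,\mu\in P^+$. Hence $\la\mapsto Y_\la$
extends to a homomorphism from $P$ to the units of $\scb$.

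The operator $J=W_0(q)^{-1}\sum_{w\in W_0}q_wB_w$ averages over the pointed
chambers with a given base. We identify functions on $V_P$ with functions
fixed by $J$. For $1\le i\le n$ the operator $B_i$ is symmetric and stochastic
and preserves bases, so
\begin{equation}\label{eq:J}
JB_i=B_iJ=J.
\end{equation}

\begin{lem}\label{lem:avg}
The sets $V_\la(x)$, $\la\in P^+$, partition $V_P$. The number
$N_\la=|V_\la(x)|$ is independent of $x$, and $A_\la f=JY_\la f$ for all
$f:V_P\to\bc$. The space $\sca$ is an algebra.
\end{lem}

\begin{proof}
Let $\xi$ and $\eta$ have bases $x$ and $y$. By (W2) and (W3) the double coset
$W_0\delta(\xi,\eta)W_0$ depends only on $x$ and $y$. So $y\in V_\la(x)$ if
and only if $\delta(\xi,\eta)\in W_0t_\la W_0$, which gives the partition. It
also gives
\[
\sum_{w\in W_0t_\la W_0}q_w(B_wf)(\xi)=W_0(q)\sum_{y\in V_\la(x)}f(y).
\]
Taking $f=1$ we find
\begin{equation}\label{eq:N}
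N_\la=W_0(q)^{-1}\sum_{w\in W_0t_\la W_0}q_w.
\end{equation}
By \eqref{eq:hecke} and \eqref{eq:J}, $JB_wJ$ depends only on $W_0wW_0$. So
averaging the first display over the $\xi$ based at $x$ gives
$JY_\la f=A_\la f$. Thus $\sca$ is the algebra $J\scb J$, acting on functions
on $V_P$.
\end{proof}

Write $A_\la A_\mu=\sum_\nu a_{\la,\mu;\nu}A_\nu$. The $(x,y)$ entry of an
element of $\sca$ depends only on the $\la$ for which $y\in V_\la(x)$.
Applying this to $A_\nu A_{\mu^*}$, we see that $|V_\nu(x)\cap V_\mu(y)|$
depends only on $\la$, $\mu$ and $\nu$. Evaluating $A_\la A_\mu1_{V_\nu(x)}$
at $x$ then gives
\begin{equation}\label{eq:int}
|V_\nu(x)\cap V_\mu(y)|=N_\mu\,a_{\la,\mu;\nu}\qquad(y\in V_\la(x)).
\end{equation}

The next lemma supplies the condition at the walls.

\begin{lem}\label{lem:wall}
Let $\beta$ be a simple root of $R_1$, let $s=s_\beta$, and let $\mu\in P$
satisfy $\lan\mu,\beta\ran=0$. Then
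\[
q'_\beta\,Y_{\mu+\beta^\vee}B_s^{-1}=(q'_\beta-1)\,Y_\mu+B_sY_{\mu-\beta^\vee}.
\]
\end{lem}

\begin{proof}
If $\mu$ is dominant, then $st_\mu=t_\mu s$ has length $\ell(t_\mu)+1$, so
$B_s$ commutes with $Y_\mu$. The dominant elements of $P\cap\beta^\perp$
generate that group, so $B_s$ commutes with $Y_\mu$ for all
$\mu\in P\cap\beta^\perp$. It is therefore enough to prove the identity for
one such $\mu$. We choose $\mu$ so that both $\mu$ and $\la=\mu+\beta^\vee$
are dominant.

By \eqref{eq:len}, $\ell(t_\la)=\ell(t_\mu)+2$. The chamber $t_\la sC_0$ lies
in the strip $1<\lan\cdot,\beta\ran<2$, and is adjacent to $t_\la C_0$ across
$H_{\beta;2}$. So $\ell(t_\la s)=\ell(t_\la)-1$, and a minimal gallery from
$C_0$ to $t_\la sC_0$ crosses $H_{\beta;1}$. Cutting a reduced expression at
this crossing gives
\[
t_\la s=vs_jv',\qquad \ell(v)+\ell(v')=\ell(t_\mu),\qquad
vs_jv^{-1}=s_{H_{\beta;1}}=t_{\beta^\vee}s.
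\]
In particular $q_j=q_\beta'$. Deleting the letter $s_j$ leaves
$vv'=t_{\beta^\vee}st_\la s=t_\mu$. So by \eqref{eq:hecke},
\[
Y_\mu=B_vB_{v'},\qquad Y_\la B_s^{-1}=B_vB_jB_{v'}.
\]
It follows that
\[
B_sY_{\mu-\beta^\vee}=Y_\mu(Y_\la B_s^{-1})^{-1}Y_\mu=B_vB_j^{-1}B_{v'}.
\]
The lemma is now the relation $q_jB_j=(q_j-1)+B_j^{-1}$, multiplied by $B_v$
on the left and by $B_{v'}$ on the right.
\end{proof}

\section{The Macdonald Formula}

Fix $x\in V_P$ and $\om\in\Omega$, and let $\rho$ be as in (S2). It maps
pointed chambers onto $\tilde W$, and we use it to regard functions on
$\tilde W$ as functions on the pointed chambers of $\scx$.

\begin{lem}\label{lem:step}
Let $f:\tilde W\to\bc$ and $p\in\tilde W$. Then $(B_gf)(p)=f(pg)$ if
$\ell(g)=0$, and
\[
(B_jf)(p)=
\begin{cases}
f(ps_j)&\text{if the step from $p$ to $ps_j$ is downward,}\\
q_j^{-1}f(ps_j)+(1-q_j^{-1})f(p)&\text{if it is upward.}
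\end{cases}
\]
\end{lem}

\begin{proof}
The first claim holds because $\rho$ agrees with a chart on each chamber.
Since retractions preserve types, $\rho$ maps each class in (W1) into a pair
$\{p,ps_j\}$. We must show that exactly one chamber on the corresponding panel
$\pi$ is sent to the upper side of the wall $H$ containing $\rho(\pi)$.

By (S1), each of the finitely many chambers on $\pi$ shares an apartment with
a sector of class $\om$. Choose a chamber $D$ in a common subsector of these
sectors, with $\rho(D)$ above $H$. By (S2), $\rho$ preserves the gallery
distance from $D$ to each chamber on $\pi$. Exactly one chamber on $\pi$ is
nearest to $D$ \cite[Corollary~3.9]{Ron}. This one is sent above $H$, and the
others are sent below.
\end{proof}

For $u\in\Hom(P,\bc^\times)$, let $M_u$ be the space of all
$f:\tilde W\to\bc$ such that $f(t_\mu p)=(ur)^\mu f(p)$ for all $\mu\in P$ and
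$p\in\tilde W$. Such a function is determined by its values on $W_0$, which
are arbitrary. The rules in Lemma~\ref{lem:step} commute with translations, so
$M_u$ is stable under $\scb$. For $w\in W_0$ define a character of $P$ by
\[
\chi_w(\la)=r^{-\la}u^{w\la}.
\]

\begin{lem}\label{lem:tri}
Let $\la\in P^+$ and $w\in W_0$. As a function of $f\in M_u$, the difference
$(Y_\la f)(w)-\chi_w(\la)f(w)$ is a linear combination of the values $f(w')$
with $w'\in W_0$ and $\ell(w')>\ell(w)$.
\end{lem}

\begin{proof}
Take a reduced expression $t_\la=s_{j_1}\cdots s_{j_m}g$, and put
$p_k=s_{j_1}\cdots s_{j_k}$. The step from $p_{k-1}$ to $p_k$ crosses a wall
$H_k$ upward. Let $\gamma_k\in R_1^+$ be the root of this wall.

Consider a random walk on $\tilde W$ which starts at $w$, and at time $k$
tries to multiply its position on the right by $s_{j_k}$. A downward move
always succeeds, and an upward move succeeds with probability $q_{H_k}^{-1}$.
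After a failure the walk stays where it is. Write its position at time $k$ as
$\sigma_kp_k$, and let $\bar\sigma_k\in W_0$ be the linear part of $\sigma_k$.
By Lemma~\ref{lem:step}, $(Y_\la f)(w)$ is the expectation of
$f(\sigma_mt_\la)$, and $f(\sigma_mt_\la)$ is a multiple of $f(\bar\sigma_m)$.

The move tried at time $k$ is the image under $\sigma_{k-1}$ of the step from
$p_{k-1}$ to $p_k$. So it is upward exactly when $\bar\sigma_{k-1}\gamma_k>0$.
If it succeeds, then $\sigma_k=\sigma_{k-1}$. If it fails, then
$\sigma_k=\sigma_{k-1}s_{H_k}$, and
$\bar\sigma_k=\bar\sigma_{k-1}s_{\gamma_k}$ is longer than $\bar\sigma_{k-1}$
because $\bar\sigma_{k-1}\gamma_k>0$ \cite[\S5.7]{Hum}. Thus every walk with a
failure has $\ell(\bar\sigma_m)>\ell(w)$.

The walk with no failure contributes $f(wt_\la)=(ur)^{w\la}f(w)$. By
\eqref{eq:prod} its probability is
\[
\prod_{\gamma\in R_1^+,\ w\gamma>0}a_\gamma^{-\lan\la,\gamma\ran}=r^{-\la}r^{-w\la}.
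\]
To see the equality, write $r^{w\la}$ as the product of the numbers
$a_\gamma^{\lan\la,\gamma\ran/2}$ over $\gamma\in w^{-1}R_1^+$. In
$r^\la r^{w\la}$, a positive root $\gamma$ then occurs twice if $w\gamma>0$,
and cancels against $-\gamma$ otherwise.
\end{proof}

\begin{thm}\label{thm:sum}
For all $x\in V_P$, $\om\in\Omega$, $\la\in P^+$ and
$u\in\Hom(P,\bc^\times)$,
\[
\frac1{N_\la}\sum_{z\in V_\la(x)}(ur)^{h(x,z;\om)}=P_\la(u).
\]
\end{thm}

\begin{proof}
Both sides are Laurent polynomials in $u$, so we may assume that
$u^{\la_1},\dots,u^{\la_n}$ are algebraically independent over $\mathbb Q$.
Then $u$ is injective, and each $c_\gamma(u^\mu)$ with $\mu\ne0$ is finite and
nonzero.

The function $f(z)=(ur)^{\rho(z)}$ on $V_P$ belongs to $M_u$. Put
\[
\varphi(\la)=(JY_\la f)(x)\qquad\text{for all }\la\in P.
\]
When $\la$ is dominant this is the left hand side of the theorem, by
Lemma~\ref{lem:avg} and \eqref{eq:h}.

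By Lemma~\ref{lem:tri} the commuting operators $Y_\la$ are simultaneously
triangular on $M_u$, with diagonal entries $\chi_w(\la)$. The entries
$\chi_w(\theta)$ are distinct, so a basis of eigenvectors of $Y_\theta$
diagonalises every $Y_\la$. Expanding $f$ in this basis gives constants
$\kappa_w$ such that
\begin{equation}\label{eq:exp}
\varphi(\la)=\sum_{w\in W_0}\kappa_w\chi_w(\la)\qquad\text{for all }\la\in P.
\end{equation}

Let $\beta$ be a simple root of $R_1$, and write $s=s_\beta$, $a=a_\beta$ and
$q'=q_\beta'$. By \eqref{eq:J} we have $B_sf=f$ and $JB_s=J$, so
Lemma~\ref{lem:wall} gives
\[
q'\varphi(\mu+\beta^\vee)-(q'-1)\varphi(\mu)-\varphi(\mu-\beta^\vee)=0
\qquad\text{for all }\mu\in P\cap\beta^\perp.
\]
Substitute \eqref{eq:exp}, noting that
$\chi_w(\beta^\vee)=a^{-1}u^{w\beta^\vee}$. The result is
\[
\sum_{w\in W_0}\kappa_w\,\Delta(u^{w\beta^\vee})\,\chi_w(\mu)=0,
\]
where, since $q'=a/b_\beta$,
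\[
\Delta(\zeta)=q'a^{-1}\zeta-(q'-1)-a\zeta^{-1}
=a\,(\zeta-\zeta^{-1})\,c_\beta(\zeta^{-1}).
\]
The characters $\chi_w$ and $\chi_{w'}$ agree on $P\cap\beta^\perp$ if and
only if $w^{-1}w'$ fixes $\beta^\perp$ pointwise, that is, $w'\in\{w,ws\}$.
Distinct characters are linearly independent. So with $\zeta=u^{w\beta^\vee}$
we have $\kappa_w\Delta(\zeta)+\kappa_{ws}\Delta(\zeta^{-1})=0$, which says
that
\[
\kappa_{ws}=\frac{c_\beta(\zeta^{-1})}{c_\beta(\zeta)}\,\kappa_w
=\frac{c((ws)u)}{c(wu)}\,\kappa_w.
\]
The last equality holds because $s$ permutes $R_1^+\setminus\{\beta\}$. The
simple reflections generate $W_0$, so $\kappa_w/c(wu)$ is independent of $w$.
Hence $\varphi(\la)$ is a constant multiple of $P_\la(u)$ for $\la\in P^+$.
The constant is $1$, since $\varphi(0)=1=P_0(u)$.
\end{proof}

\begin{cor}\label{cor:hom}
The map $A_\la\mapsto P_\la$ is an algebra isomorphism
$\sca\to\bc[P]^{W_0}$. The algebra homomorphisms $\sca\to\bc$ are the linear
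maps $h_u:A_\la\mapsto P_\la(u)$, and $h_u=h_{u'}$ if and only if
$u'\in W_0u$.
\end{cor}

\begin{proof}
By \eqref{eq:h}, $h(x,z;\om)=h(x,y;\om)+h(y,z;\om)$. So Theorem~\ref{thm:sum},
applied at each vertex $y$, shows that
\begin{equation}\label{eq:eig}
A_\la(ur)^{h(x,\cdot\,;\om)}=P_\la(u)\,(ur)^{h(x,\cdot\,;\om)}.
\end{equation}
Hence every $h_u$ is multiplicative, and therefore so is $A_\la\mapsto P_\la$.
This map is bijective by Lemma~\ref{lem:poly}. The rest is a general fact
about invariants of a finite group. Each maximal ideal of $\bc[P]^{W_0}$ lies
under a maximal ideal of $\bc[P]$, and those above it form one $W_0$-orbit
\cite[Theorem~5.10 and Chapter~5, Exercises~12, 13]{AM}.
\end{proof}

\section{The Integral Formula}

For $x,y\in V_P$ and $u\in\Hom(P,\bc^\times)$ put
\[
F_u^x(y)=\int_\Omega(ur)^{h(x,y;\om)}\,d\nu_x(\om),
\]
and for $A\in\sca$ put $h'_u(A)=(AF^x_u)(x)$. We write
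$P_\la(u)=\sum_\mu m_{\la,\mu}u^\mu$.

\begin{thm}\label{thm:main}
(cf.\ \cite[Theorems~3.22 and 6.2]{P2})
Let $u\in\Hom(P,\bc^\times)$, $x\in V_P$ and $\la\in P^+$. The integral
defining $F_u^x$ exists, and
\begin{enumerate}
\item[(i)] $F^x_u(y)=P_\la(u)$ for all $y\in V_\la(x)$;
\item[(ii)] $A_\la F^x_u=P_\la(u)F^x_u$.
\end{enumerate}
Thus $F^x_u$ is a spherical function with respect to $x$, and $h'_u=h_u$.
\end{thm}

\begin{proof}
Let $y\in V_\la(x)$. For each $\om$, the sectors $\cs^x(\om)$ and $\cs^y(\om)$
have a common subsector, and this contains $v^x_{k\theta}(\om)$ for all large
$k$. For such $k$ we have $v^x_{k\theta}(\om)\in V_{k\theta-h(x,y;\om)}(y)$.
So for fixed $\mu\in P$, the indicator function of $\{\om\mid h(x,y;\om)=\mu\}$
is the pointwise limit of the indicator functions of the sets
$\{\om\mid v^x_{k\theta}(\om)\in V_{k\theta-\mu}(y)\}$. It is therefore
measurable, and by bounded convergence
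\[
\nu_x\{\om\mid h(x,y;\om)=\mu\}
=\lim_{k\to\infty}\frac{|V_{k\theta}(x)\cap V_{k\theta-\mu}(y)|}{N_{k\theta}}.
\]
By \eqref{eq:int} this number is the same for all $y\in V_\la(x)$, so it
equals its mean over $V_\la(x)$. Comparing coefficients of $u^\mu$ in
Theorem~\ref{thm:sum}, we obtain
\[
\nu_x\{\om\mid h(x,y;\om)=\mu\}
=\int_\Omega\frac{|\{z\in V_\la(x)\mid h(x,z;\om)=\mu\}|}{N_\la}\,d\nu_x(\om)
=r^{-\mu}m_{\la,\mu}.
\]
Only finitely many of these numbers are nonzero, so the integral exists.
Multiplying by $(ur)^\mu$ and summing over $\mu$ gives (i), and integrating
\eqref{eq:eig} over $\om$ gives (ii). Since $F^x_u(x)=1$, it follows that
$h_u'(A_\la)=P_\la(u)=h_u(A_\la)$.
\end{proof}

This completes the proof of the main theorem. In \cite[Theorem~3.22]{P2} the
eigenvalue in (ii) is also written in terms of structure constants. We finish
by recovering that expression.

\begin{cor}
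Let $\la,\nu\in P^+$ satisfy $\nu-\Pi_\la\subset P^{++}$. Then
\[
P_\la(u)=\sum_{\mu\in\Pi_\la}r^{-\mu}a_{\la,\nu-\mu;\nu}\,u^\mu.
\]
\end{cor}

\begin{proof}
Replacing $w$ by $ww_0$ in \eqref{eq:mac} shows that
$P_{\la^*}(u)=P_\la(u^{-1})$. This polynomial is $W_0$-invariant, so it can be
moved inside the sum defining $P_\nu$, which gives
$P_{\la^*}P_\nu=\sum_{\mu\in\Pi_\la}r^{-\mu}m_{\la,\mu}P_{\nu-\mu}$. Let
$\mu\in\Pi_\la$. Using \eqref{eq:int} for both $(x,y)$ and $(y,x)$, and then
Corollary~\ref{cor:hom}, we get
\[
N_{\nu-\mu}\,a_{\la,\nu-\mu;\nu}=N_\nu\,a_{\la^*,\nu;\nu-\mu}
=N_\nu\,r^{-\mu}m_{\la,\mu}.
\]
It remains to show that $N_\nu/N_{\nu-\mu}=r^{2\mu}$. The coweight $\nu$ is
strongly dominant, being the mean of the $\nu-w\la$, $w\in W_0$. So each
chamber $t_\nu wC_0$ with $w\in W_0$ lies in $\cs_0$, and counting walls gives
$q_{vt_\nu w}=q_vr^{2\nu}q_w^{-1}$ for $v,w\in W_0$. Hence
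$N_\nu=W_0(q^{-1})r^{2\nu}$ by \eqref{eq:N}. The same formula holds for
$\nu-\mu$.
\end{proof}

\end{document}
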